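\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\bfE}{\mathbf{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bbR}{\mathbb{R}}

\begin{document}

\title[Subharmonic functions and the layer-cake formula]{Integral representation of subharmonic functions via the layer-cake formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of \c{C}etin's Choquet-type representation for the non-negative subharmonic functions of a regular one-dimensional diffusion. The representing measures are exhibited as images of Lebesgue measure under generalised inverses of the scale derivative. A single formula then contains the monotone and the non-monotone representations together with their boundary terms. The associated additive functional is identified by means of the Markov property, and the proof uses neither Choquet theory nor stochastic calculus. Uniqueness, the extremal functions and the integral equation for It\^o--Watanabe pairs are recovered as consequences.
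\end{abstract}
\maketitle

\section{Introduction}
The Riesz representation builds the excessive functions of a transient Markov process out of its potential density and its harmonic functions (see Chapter VI of \cite{BG}). For a regular one-dimensional diffusion $X$ with scale function $s$, transient or not, \c{C}etin \cite{Cetin} obtained a counterpart for non-negative {\em subharmonic} functions. His main result, Theorem 3.2 in \cite{Cetin}, writes every such function $g$ as a non-negative affine function of $s$ plus a mixture of the {\em hinges}
\[
x\mapsto (s(x)-s(y))^+ \qquad\mbox{and}\qquad x\mapsto (s(y)-s(x))^+ .
\]
It also identifies the sum of the two mixing measures as the Revuz measure of the additive functional that compensates $g(X)$.

The analytic side of this result belongs to the theory of convex functions. The extremal convex functions on an interval go back to Blaschke and Pick \cite{BP} (see also \cite{Johansen}), and Rakestraw \cite{Rakestraw} used the Krein--Milman theorem to represent non-negative convex functions on $[0,1]$ by two families of hinges.

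The aim of this paper is to prove \c{C}etin's theorem, in full generality, by a more elementary argument. The argument and its relation to the existing ones are described next.

\subsection{Existing approaches} The proof in \cite{Cetin} has four stages. Monotone functions with bounded slope are treated by a compactness argument, a classification of the extremal elements and Choquet's theorem. The resulting measure is shown to be unique because an additive functional is determined by its potential. Uniqueness is used to patch local representations when the slope is unbounded. Finally, a non-monotone function is cut in two at a minimiser.

A shorter proof can be assembled from textbook material. One constructs the second derivative of $g$ as a Stieltjes measure and expands $g$ around an interior point (see Section 3 of the Appendix in \cite{RY}, or Lemma 2 in \cite{KC} for a recent account). The expansion has a linear term of either sign, whose removal calls for separate cases. For monotone $g$ the base point is sent to a boundary, and the limiting slope must be shown to vanish if the scale is infinite there. Otherwise the base point is placed at a minimiser, and a possible atom must be shared between the two measures. The compensator then comes from the It\^o--Tanaka formula (Theorem VI.1.5 in \cite{RY}), once the semimartingale local times of $s(X)$ are identified with the diffusion local times of $X$.

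\subsection{Integration over slopes} Here the hinges are indexed by slope rather than by position. If $\xi_p$ and $\eta_p$ are the points at which the $s$-derivative of $g$ crosses the levels $p$ and $-p$, then
\begin{equation}\label{e:slices}
g(x)=\inf g+\int_0^\infty (s(x)-s(\xi_p))^+\,dp+\int_0^\infty (s(\eta_p)-s(x))^+\,dp .
\end{equation}
This is just the area under the graph of the derivative, computed by horizontal slices, and it is already the required representation. It holds whether or not $g$ is monotone or has bounded slope. No second derivative is constructed, and the boundary terms are simply the slices that reach the boundary. Since every term is non-negative, the side conditions of the theorem can be read off by evaluating the formula at a point.

The tools are classical. Horizontal slicing is the layer-cake formula (Theorem 1.13 in \cite{LL}). Transporting Lebesgue measure by a generalised inverse is the quantile transform, and its use with the derivative of a convex function in Section 2 of Gushchin and Borzykh \cite{GB} is the closest precedent for \eqref{e:slices}. The contribution of this paper is the observation that these two devices replace all four stages above, as well as the case analysis of the textbook approach.

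\subsection{The additive functional} The probabilistic half of the theorem rests on a formula for the mean of $g(X)$ at an exit time, which appears for monotone $g$ in Proposition 3.1 of \cite{Cetin}. It is checked here on a single hinge, chosen to vanish at the starting point. The standard Markov argument then yields the martingale property and the subharmonicity of every mixture at once. The Doob--Meyer decomposition, the It\^o--Tanaka formula and the uniqueness theorem for potentials are not needed.

\medskip
Section \ref{s:prelim} lists the standard facts that will be used. Section \ref{s:rep} proves the representation theorem and deduces uniqueness and the form of the extremal functions. Section \ref{s:IE} applies it to It\^o--Watanabe pairs, and Section \ref{s:conc} contains closing comments. No result of \cite{Cetin} is used in the proofs. Statement numbers refer to its arXiv version.

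\section{Preliminaries}\label{s:prelim}
The setting is that of \cite{Cetin}. Thus $X$ is a regular diffusion on $\bfE=(\ell,r)$, $-\infty\le\ell<r\le\infty$, which is not killed in $\bfE$ and is absorbed at the time $\zeta\le\infty$ when it reaches $\{\ell,r\}$. Its laws, shift operators and right-continuous completed filtration are denoted by $P^x$, $\theta_t$ and $(\cF_t)$. The scale function $s$ is continuous and strictly increasing, and the speed measure $m$ is normalised so that the generator is $\frac{d}{dm}\frac{d}{ds}$. Values of functions at $\ell$ and $r$ are limits, and $0\times\infty=0$.

For $\ell<a<b<r$ put $T_{ab}:=\inf\{t\ge0:X_t\notin(a,b)\}$. These times are a.s.\ finite and increase to $\zeta$ as $(a,b)$ increases to $\bfE$. By the definition of the scale function,
\begin{equation}\label{e:exit}
P^x(X_{T_{ab}}=b)=1-P^x(X_{T_{ab}}=a)=\frac{s(x)-s(a)}{s(b)-s(a)},\qquad a<x<b.
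\end{equation}
A process is a {\em local martingale on $[0,\zeta)$} if it is a local martingale when stopped at any $T_{ab}$.

\begin{definition}
A {\em positive continuous additive functional} (PCAF) is an adapted non-decreasing process $A$ with $A_0=0$ that is finite and continuous on $[0,\zeta)$, equals $A_{\zeta-}$ from $\zeta$ on, and satisfies $A_{t+v}=A_t+A_v\circ\theta_t$ a.s. Its {\em Revuz measure} $\mu_A$ is given, for Borel $f\ge0$, by
\[
\int_\bfE f\,d\mu_A=\lim_{t\downarrow0}\frac1t\int_\bfE E^x\Big[\int_0^tf(X_v)\,dA_v\Big]m(dx).
\]
\end{definition}

The following properties of the local times $L^y$, $y\in\bfE$, i.e.\ the occupation densities of $X$ with respect to $m$, are classical (see Sections 4.11 and 5.4 in \cite{IM} and Sections II.1--II.2 in \cite{BS}). Each $L^y$ is a PCAF that grows only when $X=y$, and $(y,t)\mapsto L^y_t$ is continuous on $\bfE\times[0,\zeta)$. One has $E^x[L^y_t]=\int_0^tq_v(x,y)\,dv$, where $q$ is the symmetric transition density of $X$ on $\bfE$ with respect to $m$. Finally, for $x\in(a,b)$,
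\begin{equation}\label{e:green}
E^x[L^y_{T_{ab}}]=\frac{(s(x\wedge y)-s(a))(s(b)-s(x\vee y))}{s(b)-s(a)}\,\mathbf{1}_{(a,b)}(y).
\end{equation}
The next lemma is also well known, and its proof is recalled for completeness.

\begin{lemma}\label{l:revuz}
If $\mu$ is a Radon measure on $\bfE$, then $B^\mu:=\int_\bfE L^y\mu(dy)$ is a PCAF with Revuz measure $\mu$.
\end{lemma}
\begin{proof}
Up to a time $t<\zeta$ the path stays in a compact subset of $\bfE$, so $B^\mu$ is finite and continuous on $[0,\zeta)$. The other properties of a PCAF are inherited from the $L^y$. The symmetry of $q$ gives $\int_\bfE E^x[L^y_t]m(dx)=E^y[t\wedge\zeta]$. The expression under the limit in the definition of the Revuz measure is therefore $\int_\bfE f(y)E^y[1\wedge(\zeta/t)]\mu(dy)$, which increases to $\int_\bfE f\,d\mu$ as $t\downarrow0$.
\end{proof}

A function $g:\bfE\to\bbR$ is {\em $s$-convex} if $g\circ s^{-1}$ is convex. Its right $s$-derivative $g':=\frac{d^+g}{ds}$ is then finite and non-decreasing, and
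\begin{equation}\label{e:ftc}
g(x)-g(z)=\int_z^xg'\,ds,\qquad x,z\in\bfE
\end{equation}
(see Theorem 24.1 and Corollary 24.2.1 in \cite{Rock}).

\section{Representation of non-negative subharmonic functions}\label{s:rep}
\begin{definition}
$\cS$ is the class of Borel functions $g:\bfE\to[0,\infty)$ that are {\em subharmonic}, in the sense that $(g(X_{t\wedge T_{ab}}))_{t\ge0}$ is a uniformly integrable $P^x$-submartingale for all $x\in\bfE$ and $\ell<a<b<r$.
\end{definition}

The following statement contains all three parts of Theorem 3.2 in \cite{Cetin}.

\begin{theorem}\label{t:main}
For $g:\bfE\to[0,\infty)$ the conditions below are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $g\in\cS$.
\item $g$ is $s$-convex.
\item There are constants $\alpha,\kappa_1,\kappa_2\ge0$ and Radon measures $\mu_1,\mu_2$ on $\bfE$ such that, for all $x\in\bfE$,
\begin{equation}\label{e:rep}
\begin{split}
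g(x)={}&\alpha+\kappa_1(s(x)-s(\ell))+\kappa_2(s(r)-s(x))\\
&+\int_\bfE(s(x)-s(y))^+\mu_1(dy)+\int_\bfE(s(y)-s(x))^+\mu_2(dy),
\end{split}
\end{equation}
with $\kappa_1=0$ if $s(\ell)=-\infty$ and $\kappa_2=0$ if $s(r)=\infty$.
\end{enumerate}
When they hold, one also has the following.
\begin{enumerate}[label=(\arabic*)]
\item There is a representation \eqref{e:rep} with $\alpha=\inf g$ in which
\begin{itemize}
\item $\alpha=g(\ell)$, $\kappa_2=0$ and $\mu_2=0$ if $g$ is non-decreasing;
\item $\alpha=g(r)$, $\kappa_1=0$ and $\mu_1=0$ if $g$ is non-increasing;
\item $\kappa_1=\kappa_2=\mu_1((\ell,c^*))=\mu_2((c^*,r))=0$ whenever $c^*\in\bfE$ minimises $g$. Such a point exists if $g$ is not monotone.
\end{itemize}
\item Given any representation \eqref{e:rep}, let $B:=B^{\mu_1+\mu_2}$, a PCAF with Revuz measure $\mu_1+\mu_2$. For every $x\in\bfE$, $g(X)-B$ is a $P^x$-local martingale on $[0,\zeta)$. It is a local martingale on $[0,\infty)$ if $g$ is finite at each boundary that can be reached in finite time.
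\end{enumerate}
\end{theorem}

\begin{proof}
{\em (a) implies (b).} By \eqref{e:exit}, the submartingale inequality $g(x)\le E^x[g(X_{T_{ab}})]$ is the inequality that defines $s$-convexity.

\smallskip
{\em (b) implies (c) and (1).} For $p\ge0$ put
\[
\xi_p:=\inf\{z\in\bfE:g'(z)>p\},\qquad \eta_p:=\sup\{z\in\bfE:g'(z)<-p\},
\]
where $\inf\emptyset=r$ and $\sup\emptyset=\ell$. Since $g'\le0$ to the left of $\xi_0$ and $g'>0$ to its right, $\alpha:=\inf g$ equals $g(\xi_0)$. Thus \eqref{e:ftc}, with monotone convergence if $\xi_0$ is a boundary, gives
\[
g(x)-\alpha=\int_{\xi_0}^xg'\,ds=\int_\ell^x(g')^+\,ds+\int_x^r(-g')^+\,ds .
\]
Insert $(\pm g')^+=\int_0^\infty\mathbf{1}_{\{\pm g'>p\}}\,dp$ and change the order of integration. The set $\{g'>p\}$ is an interval from $\xi_p$ to $r$, and $\{-g'>p\}$ is an interval from $\ell$ to $\eta_p$, so the result is \eqref{e:slices}.

Let $\nu_1$ and $\nu_2$ be the images on $[\ell,r]$ of Lebesgue measure on $(0,\infty)$ under the monotone maps $\xi$ and $\eta$. Slices with $\xi_p=r$ or $\eta_p=\ell$ contribute nothing to their integrals. Hence \eqref{e:slices} is \eqref{e:rep} with
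\[
\kappa_1=\nu_1(\{\ell\}),\qquad\kappa_2=\nu_2(\{r\}),\qquad\mu_i=\nu_i|_\bfE .
\]
Each term of \eqref{e:rep} is non-negative, and hence at most $g(x)<\infty$. So each $\kappa_i$ is finite, and is zero when the scale is infinite at its boundary. For the same reason
\begin{equation}\label{e:radon}
\mu_1((\ell,z])\le\frac{g(x)}{s(x)-s(z)},\qquad \mu_2([x,r))\le\frac{g(z)}{s(x)-s(z)},\qquad z<x,
\end{equation}
so the $\mu_i$ are Radon measures. This proves (c).

If $g$ is non-decreasing then $\eta\equiv\ell$, and if $g$ is non-increasing then $\xi\equiv r$. If it is neither, the minimiser $\xi_0$ lies in $\bfE$. At any minimiser $c^*\in\bfE$ the four terms following $\alpha$ in \eqref{e:rep} must vanish. These observations prove (1).

\smallskip
{\em (c) implies (2) and (a).} A finite function of the form \eqref{e:rep} is $s$-convex, hence continuous. Fix $\ell<a<x<b<r$ and write $T=T_{ab}$; from any other starting point $T=0$. If $k$ is either of the two hinges at $y\in\bfE$, then
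\begin{equation}\label{e:hinge}
E^x[k(X_T)]=k(x)+E^x[L^y_T].
\end{equation}
Indeed, $E^x[s(X_T)]=s(x)$ by \eqref{e:exit}. This settles the case $y\notin(a,b)$, where $k$ is affine in $s$ on $[a,b]$. As the two hinges differ by $s-s(y)$, it also allows one to assume that $k$ is the hinge that vanishes at $x$. For $y\in(a,b)$ the left side of \eqref{e:hinge} is then $(s(b)-s(y))P^x(X_T=b)$ if $x\le y$, and $(s(y)-s(a))P^x(X_T=a)$ if $x\ge y$. Both agree with \eqref{e:green}.

Integrate \eqref{e:hinge} against $\mu_1$ and $\mu_2$, and add the affine part of \eqref{e:rep}. By Tonelli's theorem, $E^x[g(X_T)]=g(x)+E^x[B_T]$. Thus $Y:=g(X_T)-B_T$ is integrable and $E^x[Y]=g(x)$ for every $x\in(a,b)$. Since $Y=Y\circ\theta_t-B_t$ on $[t<T]$, the Markov property yields
\[
E^x[Y\mid\cF_t]=g(X_{t\wedge T})-B_{t\wedge T}.
\]
So $g(X)-B$ is a local martingale on $[0,\zeta)$. As $B$ is non-decreasing, $g(X_{t\wedge T})$ is a bounded submartingale, which is (a).

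Suppose finally that $g$ is finite at the accessible boundaries. Then $g(X)$ is finite and continuous on $[0,\infty)$, so $R_n:=\inf\{t:g(X_t)\ge n\}$ increases to $\infty$. For $n>g(x)$ one has $g(X_{t\wedge R_n\wedge T})\le n$, and hence $E^x[B_{t\wedge R_n\wedge T}]\le n$. As $(a,b)$ increases to $\bfE$, these two random variables converge in $L^1$ to $g(X_{t\wedge R_n})$ and $B_{t\wedge R_n}$, by bounded and monotone convergence. Therefore $g(X)-B$ stopped at $R_n$ is a martingale.
\end{proof}

\begin{remark}
The proviso at the end of (2) does not restrict the theorem. If $g$ is infinite at an accessible boundary, as $1/x$ is for Brownian motion on $(0,\infty)$, then $g(X)$ is not real-valued, and the assertion in \cite{Cetin} can only refer to $[0,\zeta)$.
\end{remark}

\begin{example}
Let $s(x)=x$. For $g(x)=e^x$ on $(0,\infty)$ one finds $\xi_p=(\log p)^+$. The slopes $p\le1$ give $\kappa_1=1$, and the others give $\mu_1(dy)=e^y\,dy$. For $g(x)=\max\{x,-2x\}$ on $\bbR$ one finds $\xi_p=0$ for $p<1$ and $\eta_p=0$ for $p<2$. The second derivative $3\delta_0$ is thus divided automatically into $\mu_1=\delta_0$ and $\mu_2=2\delta_0$.
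\end{example}

\subsection{Uniqueness and extremal functions}
Theorem 3.1 and Proposition 3.1 in \cite{Cetin} are steps towards the representation there. The order can now be reversed. Let $\cK$ be the cone of non-decreasing $g\in\cS$ with $g(\ell)=0$. A non-zero $g\in\cK$ is {\em extremal} if $g=g_1+g_2$ with $g_i\in\cK$ forces both $g_i$ to be multiples of $g$.

\begin{corollary}\label{c:unique}
Let $g\in\cS$.
\begin{enumerate}[label=(\arabic*)]
\item The measure $\mu_g:=\mu_1+\mu_2$ is the same for all representations \eqref{e:rep}, and $\mu_g((x,z])=g'(z)-g'(x)$ for $x<z$.
\item If $g$ is non-decreasing, it has exactly one representation with $\kappa_2=0$ and $\mu_2=0$. In it $\kappa_1=g'(\ell)$, and $\mu_1$ is finite if and only if $g'$ is bounded.
\item The extremal elements of $\cK$ are the positive multiples of $(s-s(y))^+$, where $y\in[\ell,r)$ and $s(y)>-\infty$.
\end{enumerate}
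The mirror images of (2) and (3) hold for non-increasing functions.
\end{corollary}
\begin{proof}
The bounds \eqref{e:radon} hold for every representation. Dominated convergence therefore permits differentiation of \eqref{e:rep}, which gives
\[
g'(x)=\kappa_1-\kappa_2+\mu_1((\ell,x])-\mu_2((x,r)).
\]
This proves (1) and (2). Consequently, $g\mapsto\kappa_1\delta_\ell+\mu_1$ is an additive and positively homogeneous bijection from $\cK$ onto the cone of measures $\nu$ on $[\ell,r)$ such that $\int(s(x)-s(y))^+\nu(dy)<\infty$ for all $x\in\bfE$. The latter cone is closed under restriction to Borel sets, so its extremal elements are its point masses.
\end{proof}

The normalisation $g'\le1$ used in \cite{Cetin} passes to summands in $\cK$, and merely confines the multiples in (3) to $(0,1]$.

\section{Integral equations for It\^o--Watanabe pairs}\label{s:IE}
Following \cite{Cetin}, call $(g,A)$ an {\em It\^o--Watanabe pair} if $g\in\cS$ is strictly positive, $A$ is a PCAF, and $g(X)e^{-A}$ is a $P^x$-local martingale on $[0,\zeta)$ for all $x\in\bfE$. Say that $g$ is {\em uniformly integrable near $\ell$} if, whenever $\ell<x<b<r$, the variables $g(X_{\tau\wedge T_b})$ are uniformly integrable under $P^x$. Here $\tau$ ranges over the stopping times and $T_b$ is the hitting time of $b$.

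Theorem \ref{t:main} leads quickly to the characterisation of such pairs in Theorem 4.1 of \cite{Cetin} (see \cite{Cetin18} for earlier versions). One more classical fact is needed, for this application only: the Revuz measure $\mu_A$ of any PCAF $A$ is Radon, and $A=B^{\mu_A}$ (see Section II.4 in \cite{BS}, and Section X.2 in \cite{RY} for the Brownian case).

\begin{theorem}\label{t:IE}
Let $A$ be a PCAF, let $c\in\bfE$, and let $g:\bfE\to[0,\infty)$ be a Borel function that is not identically $0$. The two conditions below are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $(g,A)$ is an It\^o--Watanabe pair, $g$ is uniformly integrable near $\ell$, and $g'(\ell)$ is finite.
\item For some $\kappa\in\bbR$, equal to $0$ if $s(\ell)=-\infty$, and all $x\in\bfE$,
\begin{equation}\label{e:IE}
g(x)=g(c)+\kappa(s(x)-s(c))+\int_\bfE\big(s(x\vee y)-s(c\vee y)\big)g(y)\mu_A(dy).
\end{equation}
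\end{enumerate}
The mirror statement holds at $r$, with the kernel $s(c\wedge y)-s(x\wedge y)$.
\end{theorem}
The proof is deferred to the Appendix.

\begin{remark}
The class $G_\ell$ in Theorem 4.1 of \cite{Cetin} carries the further condition $g(r)>\inf g$. It may be imposed on both (i) and (ii), but it is not a consequence of \eqref{e:IE}. For instance, $g(x)=e^{-x}$ solves \eqref{e:IE} on $(0,1)$ with $s(x)=x$, $\mu_A(dy)=dy$ and $\kappa=-1$.
\end{remark}

\section{Conclusion}\label{s:conc}
The Choquet-type representation of a non-negative subharmonic function is the layer-cake formula for its scale derivative, and its compensator is found by checking one hinge at one exit time. Uniqueness and the description of the extremal functions become corollaries of the representation. The argument is specific to one dimension, since it relies on the sets $\{\pm g'>p\}$ being intervals.

\appendix
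\section{Appendix}
\begin{proof}[Proof of Theorem \ref{t:IE}]
By reflection of the state space it suffices to consider $\ell$. Put $\rho(dy):=g(y)\mu_A(dy)$. By Tonelli's theorem the integral in \eqref{e:IE} equals $\int_c^x\rho((\ell,z])\,s(dz)$. So \eqref{e:IE} holds if and only if $g$ is $s$-convex with $g'(z)=\kappa+\rho((\ell,z])$ for all $z\in\bfE$. By Theorem \ref{t:main} and Corollary \ref{c:unique}, this is the same as
\begin{equation}\label{e:IEalt}
g\in\cS,\qquad\mu_g=\rho,\qquad g'(\ell)=\kappa .
\end{equation}

Next, let $g\in\cS$ and $M:=g(X)-B^{\mu_g}$. Since $g(X)\,dA=dB^\rho$, integration by parts on $[0,\zeta)$ gives
\[
d\big(g(X)e^{-A}\big)=e^{-A}\,dM+e^{-A}\,d\big(B^{\mu_g}-B^\rho\big).
\]
A continuous local martingale of finite variation is constant. Hence $g(X)e^{-A}$ is a local martingale on $[0,\zeta)$ under every $P^x$ if and only if $B^{\mu_g}=B^\rho$. By Lemma \ref{l:revuz} this means $\mu_g=\rho$.

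\smallskip
{\em (i) implies (ii).} By the above, \eqref{e:IEalt} holds with $\kappa:=g'(\ell)$. Suppose $s(\ell)=-\infty$ and let $x<b$. As $a\downarrow\ell$, $g(X_{T_{ab}})\to g(b)$ in $P^x$-probability by \eqref{e:exit}, and so in $L^1$ by uniform integrability. Since $g(x)\le E^x[g(X_{T_{ab}})]$, it follows that $g(x)\le g(b)$. Thus $g$ is non-decreasing, and Corollary \ref{c:unique} gives $\kappa=\kappa_1=0$.

\smallskip
{\em (ii) implies (i).} In view of \eqref{e:IEalt}, only uniform integrability and strict positivity remain to be shown. For $x<c$ the kernel in \eqref{e:IE} is non-positive, so $g(x)\le g(c)+\kappa(s(x)-s(c))$. Either $\kappa=0$ or $s(\ell)$ is finite. Hence $g$ is bounded on $(\ell,b]$ for each $b<r$, and is therefore uniformly integrable near $\ell$.

Finally, pick $z$ with $g(z)>0$. Given $x\ne z$, choose $\ell<a<x<b<r$ with $z\in\{a,b\}$. A non-negative local martingale is a supermartingale, so
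\[
g(x)\ge E^x\big[g(X_{T_{ab}})\exp(-A_{T_{ab}})\big]>0,
\]
because $A_{T_{ab}}$ is finite and $P^x(X_{T_{ab}}=z)>0$.
\end{proof}

\end{document}
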